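\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}
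\title{Zero entropy systems determine the sets of recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is a basic problem to find a structured class of systems on which recurrence can be tested. We show that a set of integers is a set of measurable $\ell$-recurrence as soon as it is one for all systems of zero entropy. More precisely, any set of positive density can be replaced by a set of zero topological entropy and almost the same density, without creating a new pattern of bounded size. For topological recurrence, we show that a Cayley graph with chromatic number $k$ has a proper coloring with $2k^2$ colors that is generic for a measure of zero entropy. Both results have versions for countable amenable groups. In the other direction, we construct a set along which every orbit of every minimal distal system is dense, but which is not a set of measurable recurrence.
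\end{abstract}
\maketitle

\section{Testing recurrence}

The theorems of van der Waerden and Szemer\'edi remain true under many restrictions on the common difference of the progression, and the admissible restrictions are the sets of topological and of measurable multiple recurrence. By definition, these sets must produce recurrence in all dynamical systems. One would like to know that the obstructions to recurrence are always structured, so that only a special class of systems has to be examined. Katznelson~\cite{katznelson} asked whether rotations suffice for single topological recurrence, and Huang, Shao, and Ye~\cite{HSY} asked the analogous question for nilsystems and multiple recurrence. Host, Kra, and Maass~\cite[Section~3]{HKM} posed the general problem of deciding when recurrence for one class of systems implies recurrence for a larger one.

The known positive answers stay inside structured classes. Recurrence for rotations implies recurrence for nilsystems~\cite{HKM} and for certain skew products~\cite{GKR}, although the rotations needed are not always factors of the system~\cite{GKR,akhmedli}. For a general system, the theorems of F\o lner~\cite{folner} and of Bergelson, Host, and Kra~\cite{BHK} (see also~\cite{HSY}) describe the return times by rotations and nilsystems, but only up to an exceptional set of density zero. This set cannot be ignored. K\v r\'\i\v z~\cite{kriz} showed that rotations do not suffice for measurable recurrence, and Griesmer~\cite{griesmer} found a Bohr dense set that is not a set of measurable recurrence. Alweiss~\cite{alweiss} (see also~\cite{green}) showed that nilsystems do not suffice for topological double recurrence.

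We prove that the systems of zero entropy do suffice, with no exceptional set. Given a set $A$ of positive measure and an integer $\ell$, there is a set of almost the same measure, in a subshift of zero topological entropy, that has no pattern of size at most $\ell$ other than those of $A$ (Theorem~\ref{th:main}). In particular, measurable multiple recurrence can be tested on deterministic systems (Corollary~\ref{cor:rec}). The bound on the size of the patterns cannot be dropped (Example~\ref{ex:unbounded}).

We then turn to the setting of Katznelson's question, which asks whether a Cayley graph of finite chromatic number can always be colored by a rotation. We show that it can always be colored by a measurable partition of a system of zero entropy (Theorem~\ref{th:color}). Section~\ref{sec:amenable} extends the measure theoretic form of both theorems to amenable groups, and so to commuting transformations.

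Between nilsystems and zero entropy lie the distal systems, which are enough to control the averages in Furstenberg's proof of Szemer\'edi's Theorem. We show that they are not enough for sets of recurrence. There is a set of multiple pointwise recurrence for all distal systems that is not a set of measurable recurrence (Theorem~\ref{th:distal}).

We do not settle Katznelson's question itself. Our coloring theorem is limited to single recurrence, and it controls measure theoretic entropy rather than topological entropy (see Questions~\ref{q:top} and~\ref{q:mult}).

In what follows, a \emph{measure preserving system} $(X,\mu,T)$ is an invertible measure preserving transformation of a standard probability space, and a \emph{topological system} $(X,T)$ is a homeomorphism of a compact metric space. We use the same letter $T$ for a transformation and for its factors. For the standard facts on entropy and joinings, see~\cite{glasner}.

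\section{Extensions of completely positive entropy}
\label{sec:cpe}

Let $\pi\colon(X,\mu,T)\to(Y,\nu,T)$ be a factor map between ergodic systems. We write $\CY$ for the corresponding invariant $\sigma$-algebra on $X$ and $\mu=\int\mu_y\,d\nu(y)$ for the disintegration of $\mu$ over $Y$. Thus $\mu_y(T^{-n}C)=\mu_{T^ny}(C)$ for almost every $y$.

\begin{definition}
The extension $\pi$ has \emph{completely positive entropy} if every finite partition $\xi$ of $X$ with $h(T,\xi\mid\CY)=0$ is $\CY$-measurable.
\end{definition}

The main example is the \emph{Pinsker factor}, meaning the largest factor of zero entropy. Indeed, for this factor we have $h(T,\xi)\leq h(T,\xi\mid\CY)+h(Y)=h(T,\xi\mid\CY)$.

It is classical that such an extension is relatively mixing, and the Pinsker factor is known to be characteristic for polynomial ergodic averages~\cite{DL}. Statements in $L^2$ only show that certain intersections in the factor have measure tending to $0$. This is not enough here, as a set of recurrence need not be a set of strong recurrence~\cite{forrest}. We use instead that, in almost every fiber, the decorrelation is uniform over all distant events.

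\begin{notation}
Let $\xi$ be a finite partition of $X$, let $C\subset X$ be measurable, and let $m\in\N$. Set
$$
\Delta_m^+(C,y)=\sup_D\bigl|\mu_y(C\cap D)-\mu_y(C)\mu_y(D)\bigr|,
$$
where $D$ ranges over the countable algebra generated by the partitions $T^{-n}\xi$ with $n\geq m$. We define $\Delta_m^-(C,y)$ in the same way, using $n\leq-m$.
\end{notation}

The next lemma is a form of the theorem of Rokhlin and Sinai~\cite{RS}. We recall the argument.

\begin{lemma}
\label{lem:tail}
If $\pi$ has completely positive entropy, then for almost every $y\in Y$, both $\Delta^+_m(C,y)$ and $\Delta^-_m(C,y)$ decrease to $0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Replacing $T$ by $T^{-1}$ does not change relative entropy, so it suffices to treat $\Delta^+_m$. Let $\CG_m=\CY\vee\bigvee_{n\geq m}T^{-n}\xi$. The $\sigma$-algebra $\CG=\bigcap_m\CG_m$ is invariant. If $\zeta$ is a finite $\CG$-measurable partition, then the relative Pinsker formula gives
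\begin{align*}
h(T,\xi\mid\CY)=h(T,\xi\vee\zeta\mid\CY)
&=h(T,\zeta\mid\CY)+H\Bigl(\xi\Bigm|\CG_1\vee\bigvee_{n\in\Z}T^{-n}\zeta\Bigr)\\
&=h(T,\zeta\mid\CY)+h(T,\xi\mid\CY).
\end{align*}
Therefore $\zeta$ is $\CY$-measurable, and $\CG=\CY$ modulo null sets.

By the reverse martingale theorem, $f_m=\E(\one_C\mid\CG_m)-\E(\one_C\mid\CY)$ tends to $0$ in $L^1(\mu)$. For each of the countably many sets $D$ in the definition, and for almost every $y$,
$$
\mu_y(C\cap D)-\mu_y(C)\mu_y(D)=\int_Df_m\,d\mu_y.
$$
Hence $\int\Delta_m^+(C,y)\,d\nu(y)\leq\norm{f_m}_1\to0$. As $\Delta_m^+(C,y)$ is non-increasing in $m$, it tends to $0$ almost everywhere.
\end{proof}

\section{Measurable recurrence}
\label{sec:measurable}

\subsection{Patterns}

\begin{definition}
Let $(X,\mu,T)$ be a measure preserving system and let $A\subset X$ be measurable. For a finite nonempty set $P\subset\Z$, write
$$
A_P=\bigcap_{p\in P}T^{-p}A.
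$$
We call $P$ a \emph{pattern of $A$} if $\mu(A_P)>0$. A set $R\subset\N$ is a \emph{set of $\ell$-recurrence for $(X,\mu,T)$} if every set of positive measure has a pattern $\{0,r,\dots,\ell r\}$ with $r\in R$. It is a \emph{set of measurable $\ell$-recurrence} if this holds for all measure preserving systems.
\end{definition}

\begin{theorem}
\label{th:main}
Let $(X,\mu,T)$ be a measure preserving system, let $A\subset X$ be measurable, and let $\ell\in\N$ and $\ve>0$. There exist a subshift $Z\subset\{0,1\}^\Z$ of zero topological entropy and an ergodic measure $\lambda$ with support $Z$ such that:
\begin{enumerate}
\item $\lambda(\{z\colon z_0=1\})\geq\mu(A)-\ve$;
\item for every $z\in Z$, every nonempty subset of $\{n\colon z_n=1\}$ with at most $\ell$ elements is a pattern of $A$.
\end{enumerate}
\end{theorem}

The subshift cannot in general be minimal, as there are sets of topological recurrence that are not sets of measurable recurrence~\cite{kriz}. Before the proof, we give two consequences. The \emph{topological entropy} of a set $E\subset\N$ is $\lim_n\frac1n\log p(n)$, where $p(n)$ is the number of words of length $n$ occurring in $\one_E$.

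\begin{corollary}
\label{cor:comb}
Let $E\subset\Z$ have upper Banach density $\delta$, and let $\ell\in\N$ and $\ve>0$. There is a set $E'\subset\N$ of zero topological entropy, whose density exists and is at least $\delta-\ve$, such that every subset of $E'$ with at most $\ell$ elements has a translate contained in $E$.
\end{corollary}

\begin{proof}
The Furstenberg Correspondence Principle gives a set $A$ of measure $\delta$, each pattern of which has a translate in $E$. Apply Theorem~\ref{th:main} and let $E'=\{n\in\N\colon z_n=1\}$, where $z$ is generic for $\lambda$.
\end{proof}

\begin{corollary}
\label{cor:rec}
For $R\subset\N$ and $\ell\geq1$, the following are equivalent:
\begin{enumerate}
\item\label{it:all} $R$ is a set of measurable $\ell$-recurrence.
\item\label{it:ze} $R$ is a set of $\ell$-recurrence for every ergodic system of zero entropy.
\item\label{it:top} If $(X,T)$ has zero topological entropy and carries an invariant measure of full support, then for every nonempty open set $U\subset X$ there is $r\in R$ with $U\cap T^{-r}U\cap\dots\cap T^{-\ell r}U\neq\emptyset$.
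\item\label{it:sets} Every subset of $\N$ with positive density and zero topological entropy contains a progression of length $\ell+1$ with common difference in $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
It is clear that \eqref{it:all} implies \eqref{it:ze}. In \eqref{it:top}, some ergodic measure gives $U$ positive measure, and it has zero entropy by the variational principle. So \eqref{it:ze} implies \eqref{it:top}. To deduce \eqref{it:sets} for a set $E$, apply \eqref{it:top} to the support of a limit of the empirical measures of $\one_E$. All words of this subshift occur in $\one_E$.

Assume \eqref{it:sets} and let $\mu(A)>0$. Apply Theorem~\ref{th:main} with $\ell+1$ and $\ve=\mu(A)/2$. A generic point of $\lambda$ defines a set to which \eqref{it:sets} applies, and the resulting progression is a pattern of $A$. Translates of patterns are patterns, and \eqref{it:all} follows.
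\end{proof}

The shape of the pattern plays no role in this argument. The same equivalences hold for polynomial progressions $\{0,p_1(r),\dots,p_\ell(r)\}$, and for any family of finite sets of bounded cardinality.

\subsection{Removing the randomness}

The following proposition is the main step. Note that $B$ is not a subset of $A$. It is built by choosing, block by block, a configuration that is likely given the factor.

\begin{proposition}
\label{prop:core}
Let $\pi\colon(X,\mu,T)\to(Y,\nu,T)$ be an extension of ergodic systems with completely positive entropy, and assume that $\nu$ has no atoms. Let $A\subset X$ be measurable, $\ell\in\N$, and $\ve>0$. There is a set $B\subset Y$ with $\nu(B)\geq\mu(A)-\ve$ such that for almost every $y$,
$$
\mu_y(A_P)>0\quad\text{for all }P\subset\{n\colon T^ny\in B\}\text{ with }1\leq|P|\leq\ell.
$$
In particular, every pattern of $B$ with at most $\ell$ elements is a pattern of $A$.
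\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:tail} with $\xi=\{A,X\setminus A\}$. We choose integers $0=m_0<m_1<\dots<m_\ell$ and numbers $\delta_0,\dots,\delta_{\ell-1}\in(0,1]$ inductively. Given $m_j$ with $j<\ell$, let $\CQ_j$ be the finite family of sets $Q\subset\{0,\dots,\ell m_j\}$ with $0\in Q$ and $|Q|\leq\ell$. The set
$$
E_j=\bigcup_{Q\in\CQ_j}\bigl\{x\in A_Q\colon\mu_{\pi(x)}(A_Q)<\delta_j\bigr\}
$$
has measure at most $|\CQ_j|\,\delta_j$, and we choose $\delta_j$ so that this is less than $\ve/(4\ell)$. We then choose $m_{j+1}>m_j$ so that
$$
F_j=\bigcup_{Q\in\CQ_j}\bigl\{y\colon\Delta^+_{m_{j+1}}(A_Q,y)\geq\delta_j^\ell/\ell\bigr\}
$$
has measure less than $\ve/(4\ell)$.

Say that a finite set $W\subset\Z$ is \emph{admissible for $y$} if for every $w\in W$ and every $j<\ell$:
\begin{enumerate}
\item[(a)] $T^wy\notin F_j$;
\item[(b)] $\mu_{T^wy}(A_Q)\geq\delta_j$ for all $Q\in\CQ_j$ such that $w+Q\subset W$.
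\end{enumerate}
Subsets of admissible sets are admissible, and $W$ is admissible for $T^ny$ if and only if $W+n$ is admissible for $y$. The condition is also local. With $D=\ell m_{\ell-1}$, a finite union of admissible sets whose mutual distances exceed $D$ is admissible.

\begin{claim*}
For almost every $y$, if $P$ is admissible for $y$ and $1\leq|P|\leq\ell$, then $\mu_y(A_P)>0$.
\end{claim*}

There are at most $\ell-1$ gaps between consecutive elements of $P$, so one of the $\ell$ disjoint intervals $(m_j,m_{j+1}]$ contains the length of no gap. Fix this $j$. Cutting $P$ at the gaps longer than $m_{j+1}$, we obtain sets $P_1,\dots,P_s$, listed from left to right, with $s\leq\ell$. The gaps inside each of them are at most $m_j$, so $P_i=w_i+Q_i$ with $Q_i\in\CQ_j$.

Let $a_i=\mu_y(A_{P_i\cup\dots\cup P_s})$. By (b), $a_s\geq\delta_j$. For $i<s$, the set $P_{i+1}\cup\dots\cup P_s$ lies to the right of $w_i+m_{j+1}$. Conditions (a) and (b) at $w_i$ give
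$$
a_i\geq\mu_{T^{w_i}y}(A_{Q_i})\,a_{i+1}-\Delta^+_{m_{j+1}}(A_{Q_i},T^{w_i}y)\geq\delta_ja_{i+1}-\delta_j^\ell/\ell.
$$
Therefore $a_1\geq\delta_j^s-(s-1)\delta_j^\ell/\ell>0$, proving the claim.

Large admissible sets are supplied by $X$ itself. Let
$$
A'=A\setminus\bigcup_{j<\ell}\bigl(E_j\cup\pi^{-1}F_j\bigr),
$$
so that $\mu(A')\geq\mu(A)-\ve/2$. By the definitions of $E_j$ and $F_j$, for almost every $x$, every finite subset of $\{n\colon T^nx\in A'\}$ is admissible for $\pi(x)$.

By the Rokhlin Lemma, there are $L\in\N$ and $Y_0\subset Y$ such that the sets $T^nY_0$ for $0\leq n<L+D$ are disjoint and $L\nu(Y_0)>1-\ve/2$. For $y\in Y_0$, consider the subsets of $\{0,\dots,L-1\}$ that are admissible for $y$ and have maximal cardinality. Let $W(y)$ be the first of them in lexicographic order. This is a measurable function of $y$. Set
$$
B=\{T^wy\colon y\in Y_0,\ w\in W(y)\}.
$$
By maximality,
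$$
\nu(B)=\int_{Y_0}|W(y)|\,d\nu(y)\geq\int_{\pi^{-1}Y_0}\sum_{n=0}^{L-1}\one_{A'}(T^nx)\,d\mu(x)\geq\mu(A')-\ve/2.
$$
Thus $\nu(B)\geq\mu(A)-\ve$.

For almost every $y$, the set $\{n\colon T^ny\in B\}$ is the union of the sets $t+W(T^ty)$ over the times $t$ with $T^ty\in Y_0$. These sets are admissible for $y$ and their mutual distances exceed $D$. So every finite subset of the union is admissible, and the claim applies. The last statement follows from $\mu(A_P)\geq\int_{B_P}\mu_y(A_P)\,d\nu(y)$.
\end{proof}

\subsection{From entropy to topological entropy}

Since deleting points creates no new pattern, we can erase all atypical blocks.

\begin{lemma}
\label{lem:erase}
Let $(Y,\nu,T)$ be an ergodic system of zero entropy having the dyadic odometer as a factor. For every measurable $B\subset Y$ and $\ve>0$, there is $B'\subset B$ with $\nu(B')\geq\nu(B)-\ve$ such that the law of the process $(\one_{B'}(T^ny))_{n\in\Z}$ is supported on a subshift of zero topological entropy.
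\end{lemma}

\begin{proof}
For $n$ a power of $2$, let $O_n\subset Y$ be the set where the odometer coordinate is $0$ modulo $n$. The sets $T^{-i}O_n$ for $0\leq i<n$ partition $Y$, and $O_{2n}\subset O_n$. For $C\subset Y$ and $y\in O_n$, call $(\one_C(T^iy))_{0\leq i<n}$ the \emph{$n$-block of $C$ at $y$}. Let $H_n(C)$ be the entropy of this block under $\nu(\cdot\mid O_n)$.

On $T^{-i}O_n$, the word $(\one_C(T^ty))_{0\leq t<2n}$ determines the $n$-block at $T^iy$. Averaging over $i$ and using the concavity of entropy, we see that $H_n(C)$ is at most the entropy of this word under $\nu$. As $Y$ has zero entropy, $H_n(C)/n\to0$.

We define decreasing sets $B_j$, starting from $B_0=B$. Given $B_{j-1}$, choose a power of two $n_j$, larger than those already chosen, with $jH_{n_j}(B_{j-1})/n_j<2^{-j}\ve$. Let $\CW_j$ be the set of $n_j$-blocks of $B_{j-1}$ whose probability is at least $\exp(-n_j/j)$. Then $|\CW_j|\leq\exp(n_j/j)$. By Markov's inequality, the other blocks have total probability less than $2^{-j}\ve$. We obtain $B_j$ from $B_{j-1}$ by removing all points $T^iy$ such that $0\leq i<n_j$, $y\in O_{n_j}$, and the block at $y$ is not in $\CW_j$.

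The set $B'=\bigcap_jB_j$ has measure at least $\nu(B)-\ve$. The steps after the $j$-th either leave an $n_j$-block unchanged or erase it entirely. Hence almost every $n_j$-block of $B'$ is zero or belongs to $\CW_j$. The support of the process therefore has at most $n_j(|\CW_j|+1)^{t+1}$ words of length $tn_j$. Its topological entropy is at most $1/j+(\log2)/n_j$ for every $j$, and so is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
There are countably many finite subsets of $\Z$. So some ergodic component of $\mu$ gives $A$ measure at least $\mu(A)$ and creates no new pattern, and we may assume that $\mu$ is ergodic. Passing to an ergodic joining, we may also assume that $X$ has the dyadic odometer as a factor.

The Pinsker factor $Y$ of $X$ then has the odometer as a factor, and in particular it has no atoms. Apply Proposition~\ref{prop:core} and then Lemma~\ref{lem:erase}, each with $\ve/2$. Let $\lambda$ be the law of the resulting process $(\one_{B'}(T^ny))_n$, and let $Z$ be its support. If $z\in Z$ and $P\subset\{n\colon z_n=1\}$ is finite and nonempty, then $\nu(B'_P)>0$. Thus $P$ is a pattern of $B$, and it is a pattern of $A$ when $|P|\leq\ell$.
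\end{proof}

No single set works for all $\ell$ at once, even if we allow its measure to be small.

\begin{example}
\label{ex:unbounded}
By the Jewett--Krieger Theorem, a Bernoulli shift has a uniquely ergodic model $(X,\mu,T)$ on a Cantor set. Let $A\subset X$ be clopen with $0<\mu(A)<1$. Let $B$ be a set in a system $(Y,\nu,T)$ of zero entropy, and suppose that all patterns of $B$ are patterns of $A$. We show that $\nu(B)=0$.

Let $\lambda$ be the law of $(\one_B(T^ny))_n$, and consider the closed invariant set
$$
\Omega=\{(z,x)\in\{0,1\}^\Z\times X\colon T^nx\in A\text{ whenever }z_n=1\}.
$$
By compactness, its first projection contains the support of $\lambda$. So $\lambda$ lifts to an invariant measure on $\Omega$, and the second marginal of this measure is $\mu$. A Bernoulli shift is disjoint from every system of zero entropy, and so the lift is $\lambda\times\mu$. It follows that $\nu(B)(1-\mu(A))=0$.
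\end{example}

\section{Topological recurrence}
\label{sec:color}

\subsection{Deterministic colorings}

For $R\subset\N$, a coloring of $\N$ is \emph{proper} if integers whose difference lies in $R$ receive different colors. Let $\chi(R)$ be the least number of colors in a proper coloring. Recall that $R$ is a set of topological recurrence exactly when $\chi(R)=\infty$ (see~\cite{katznelson} and~\cite[Theorem~2.3]{HKM}).

\begin{definition}
A finite coloring of $\N$ is \emph{deterministic} if it is a generic point for an ergodic shift invariant measure of zero entropy.
\end{definition}

Such colorings are completely deterministic sequences in the sense of Weiss~\cite{weiss}.

\begin{theorem}
\label{th:color}
Let $R\subset\N$ with $\chi(R)=k<\infty$. There are an ergodic system $(Y,\nu,T)$ of zero entropy and a measurable partition of $Y$ into at most $2k^2$ sets, each of which satisfies $\nu(B\cap T^{-r}B)=0$ for all $r\in R$. In particular, there is a deterministic proper coloring with at most $2k^2$ colors.
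\end{theorem}

\begin{corollary}
A set $R\subset\N$ is a set of topological recurrence if and only if every deterministic coloring of $\N$ has two integers of the same color whose difference lies in $R$.
\end{corollary}

Theorem~\ref{th:main} does not give this, since it leaves a set of small measure uncolored, and repeating it uses infinitely many colors. The point of the proof is that guessing the most likely color leaves only a locally finite graph of conflicts.

\subsection{Locally finite graphs}

By a \emph{graph over $(Y,\nu,T)$} we mean a measurable family $(\Gamma_y)_{y\in Y}$ of graphs with vertex set $\Z$, such that $\{p,q\}$ is an edge of $\Gamma_{Ty}$ if and only if $\{p+1,q+1\}$ is an edge of $\Gamma_y$. The next lemma is a slightly weaker form of a theorem of Conley and Miller~\cite{CM}, who obtain $2k-1$ colors. The proof follows their idea.

\begin{lemma}
\label{lem:toast}
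Let $(\Gamma_y)$ be a graph over an ergodic system $(Y,\nu,T)$ without atoms. Assume that almost every $\Gamma_y$ is locally finite and $k$-colorable. Then there is a measurable map $c\colon Y\to\{1,\dots,2k\}$ such that $n\mapsto c(T^ny)$ is a proper coloring of $\Gamma_y$ for almost every $y$.
\end{lemma}

\begin{proof}
Let $\rho_j(y)$ be the largest value of $|q|$ over the vertices $q$ at distance at most $j+1$ from $0$ in $\Gamma_y$. It is finite almost everywhere. So for each $j\in\N$ we can choose $M_j\subset Y$ of positive measure, small enough that
$$
C_j=\{y\colon T^qy\in M_j\text{ for some }|q|\leq\rho_j(y)\}
$$
has measure less than $2^{-j}$. Almost every orbit visits $M_j$ infinitely often in both directions.

Say that an edge $\{p,q\}$ of $\Gamma_y$, with $p<q$, \emph{crosses} $M_j$ if $T^ty\in M_j$ for some $t\in[p,q]$. Let $d_j(p)\in[0,\infty]$ be the distance in $\Gamma_y$ from $p$ to the set of endpoints of the edges crossing $M_j$. If $d_j(p)\leq j$, then $T^py\in C_j$. By the Borel--Cantelli Lemma, for almost every $y$ the integer
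$$
h(p)=\max\Bigl(0,\ \sup_{j\in\N}\bigl(j-d_j(p)\bigr)\Bigr)
$$
is finite for all $p$. It depends only on $T^py$, and it changes by at most $1$ along an edge.

Delete all edges whose endpoints have values of $h$ of opposite parity. On each connected component of the remaining graph, $h$ takes a constant value $i$. No edge of this component crosses $M_{i+1}$, as its endpoints would satisfy $h\geq i+1$. So the component is finite.

List the vertices of each component in increasing order, and give it its lexicographically first proper $k$-coloring. This rule commutes with translations. The color of $p$, together with the parity of $h(p)$, is therefore a measurable function of $T^py$, and it defines a proper coloring of $\Gamma_y$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:color}}

As before, we prove a relative statement.

\begin{proposition}
\label{prop:color}
Let $\pi\colon(X,\mu,T)\to(Y,\nu,T)$ be as in Proposition~\ref{prop:core}, and let $\xi=\{A_1,\dots,A_k\}$ be a measurable partition of $X$. There is a measurable partition of $Y$ into at most $2k^2$ sets with the following property. For almost every $y$, if $T^py$ and $T^qy$ lie in the same set, then
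\begin{equation}
\label{eq:agree}
\mu_y(T^{-p}A_i\cap T^{-q}A_i)>0\quad\text{for some }i.
\end{equation}
\end{proposition}

\begin{proof}
Let $g(y)$ be the least $i$ with $\mu_y(A_i)\geq1/k$. Join $p$ and $q$ in $\Gamma_y$ if $g(T^py)=g(T^qy)$ and~\eqref{eq:agree} fails. This defines a graph over $Y$. For $\mu_y$-almost every $x$, coloring $n$ by the set of $\xi$ containing $T^nx$ gives a proper coloring of $\Gamma_y$. So $\Gamma_y$ is $k$-colorable.

Suppose that $q$ is a neighbor of $0$, and let $i=g(y)$. Then
$$
\mu_y(A_i\cap T^{-q}A_i)=0\quad\text{and}\quad\mu_y(A_i)\,\mu_y(T^{-q}A_i)\geq1/k^2.
$$
Hence $\Delta^+_{|q|}(A_i,y)\geq1/k^2$ or $\Delta^-_{|q|}(A_i,y)\geq1/k^2$. By Lemma~\ref{lem:tail}, for almost every $y$ this happens for only finitely many $q$. Thus $\Gamma_y$ is almost surely locally finite.

Let $c$ be given by Lemma~\ref{lem:toast}, and partition $Y$ according to the pair $(g,c)$. If $T^py$ and $T^qy$ lie in the same set, then they have the same value of $g$, and $p$ and $q$ are not adjacent in $\Gamma_y$. So~\eqref{eq:agree} holds.
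\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:color}]
By compactness, the proper $k$-colorings of $\Z$ form a nonempty subshift. Take an ergodic measure on it, and let $(X,\mu,T)$ be an ergodic joining of this system with the dyadic odometer. Let $A_i$ be the event that $0$ has color $i$, so that $\mu(A_i\cap T^{-r}A_i)=0$ for all $i$ and all $r\in R$. Apply Proposition~\ref{prop:color} to the Pinsker factor $Y$ of $X$. For $p=0$ and $q\in R$, condition~\eqref{eq:agree} fails almost everywhere, and so the partition has the required property. The itinerary of almost every point of $Y$ is a deterministic proper coloring.
\end{proof}

The orbit closure of this coloring may have positive topological entropy. We cannot use Lemma~\ref{lem:erase}, as no integer may be left uncolored.

\begin{question}
\label{q:top}
Is every set of recurrence for the minimal systems of zero topological entropy a set of topological recurrence?
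\end{question}

For longer progressions, the conflicts need not form a locally finite hypergraph, because Lemma~\ref{lem:tail} says nothing about the past and the future taken together.

\begin{question}
\label{q:mult}
Let $\ell\geq2$. If some finite coloring has no monochromatic progression of length $\ell+1$ with common difference in $R$, is there a deterministic one?
\end{question}

\section{Amenable groups}
\label{sec:amenable}

Let $G$ be a countably infinite amenable group. For a measure preserving action $(T_g)_{g\in G}$ and a finite nonempty set $P\subset G$, we call $P$ a pattern of $A$ if $\bigcap_{g\in P}T_g^{-1}A$ has positive measure.

\begin{theorem}
\label{th:amenable}
\leavevmode
\begin{enumerate}
\item\label{it:amdens} Let $G$ act on $(X,\mu)$ preserving the measure, and let $A\subset X$ be measurable, $\ell\in\N$, and $\ve>0$. There are an ergodic action of $G$ on a space $(Y,\nu)$, with zero entropy, and a set $B\subset Y$ with $\nu(B)\geq\mu(A)-\ve$, such that every pattern of $B$ with at most $\ell$ elements is a pattern of $A$.
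\item\label{it:amcol} Let $R\subset G\setminus\{1_G\}$, and assume that the graph with edges $\{g,rg\}$, for $g\in G$ and $r\in R$, is $k$-colorable. There are an ergodic action of $G$ on a space $(Y,\nu)$, with zero entropy, and a partition of $Y$ into at most $2k^2$ sets, each of which satisfies $\nu(B\cap T_r^{-1}B)=0$ for all $r\in R$.
\end{enumerate}
\end{theorem}

Taking $G=\Z^d$, we see that measurable recurrence for $d$ commuting transformations can be tested on $\Z^d$-actions of zero entropy. We transfer the problem to $\Z$ by the method of Rudolph and Weiss, using the following result.

\begin{theorem*}[{\cite[Theorem~2.6]{RW}}]
Suppose that two free ergodic actions of countable amenable groups on $(X,\mu)$ have the same orbits, and that the orbit change is measurable with respect to an invariant $\sigma$-algebra $\CY$. Then every finite partition has the same entropy relative to $\CY$ for the two actions.
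\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{th:amenable}]
For \eqref{it:amcol}, let $X$ be the space of proper $k$-colorings, with $(T_hx)(g)=x(gh)$, and let $A_i=\{x\colon x(1_G)=i\}$. By amenability, $X$ carries an invariant measure $\mu$. In both parts we may assume, as before, that $\mu$ is ergodic. The group $G$ has a free ergodic action of zero entropy~\cite{DHZ}. After taking an ergodic joining with it, we may assume that $G$ acts freely on the Pinsker factor $(Y,\nu)$ of $X$. Let $\pi$ be the factor map.

By the theorem of Ornstein and Weiss~\cite{OW}, there is a measure preserving transformation $S$ of $Y$ with the same orbits as $G$. Write $Sy=T_{a(y)}y$, and define $S$ on $X$ by $Sx=T_{a(\pi(x))}x$. On $X$, this is an ergodic measure preserving transformation with the same orbits as $G$, and the orbit change is $\CY$-measurable.

If $h(S,\xi\mid\CY)=0$, then $\xi$ has zero entropy relative to $\CY$ for the action of $G$. By the Abramov--Rokhlin formula for amenable groups~\cite{WZ}, it has zero entropy, and so it is $\CY$-measurable. Thus $\pi$ has completely positive entropy for $S$, and Propositions~\ref{prop:core} and~\ref{prop:color} apply to $S$.

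For almost every $y$, there is a bijection $n_y\colon G\to\Z$ such that $T_gx=S^{n_y(g)}x$ for $x=y$ and for $\mu_y$-almost every $x\in X$. Let $B$ be given by Proposition~\ref{prop:core}, and let $1\leq|P|\leq\ell$. For almost every $y\in\bigcap_{g\in P}T_g^{-1}B$, we obtain
$$
\mu_y\Bigl(\bigcap_{g\in P}T_g^{-1}A\Bigr)=\mu_y\Bigl(\bigcap_{n\in n_y(P)}S^{-n}A\Bigr)>0.
$$
Integrating gives \eqref{it:amdens}. Part \eqref{it:amcol} follows in the same way from Proposition~\ref{prop:color}, with $p=0$ and $q=n_y(r)$.
\end{proof}

\section{Distal systems}
\label{sec:distal}

\subsection{Distal systems do not suffice}

Glasscock and Le showed that a set of pointwise recurrence for all minimal systems is a set of measurable multiple recurrence (see~\cite{GL} for an account), answering~\cite[Question~2.14]{HKM}. Pointwise recurrence for distal systems does not even imply single measurable recurrence.

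\begin{theorem}
\label{th:distal}
For every $\delta<1/2$, there is a set $R\subset\N$ such that:
\begin{enumerate}
\item\label{it:dense} for every minimal distal system $(X,T)$ and every $x\in X$, the set $\{T^rx\colon r\in R\}$ is dense in $X$;
\item\label{it:mdistal} $R$ is a set of $1$-recurrence for every ergodic system that has no nontrivial weakly mixing factor;
\item\label{it:nonrec} there are a measure preserving system and a set $A$ with $\mu(A)\geq\delta$ and $\mu(A\cap T^{-r}A)=0$ for all $r\in R$.
\end{enumerate}
\end{theorem}

By \eqref{it:dense} and~\cite[Proposition~3.12]{HKM}, $R$ is a set of multiple pointwise recurrence for distal systems. Part \eqref{it:mdistal} covers the ergodic measure distal systems, as these are disjoint from the weakly mixing systems. In combinatorial terms, there is a set $E$ of density close to $1/2$ such that $E-E$ contains no set $\{n\in\N\colon T^nx\in U\}$ with $X$ minimal distal and $U$ open and nonempty. For rotations, this is the theorem of Griesmer~\cite{griesmer}.

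\begin{notation}
We write $e(t)=\exp(2\pi it)$. For $t\in\T^j$, we let $\norm t$ be the largest distance from a coordinate of $t$ to $0$. Given finite sets $S_1,S_2,\ldots\subset\N$, we set
$$
U_j=\{s_{i_1}+\dots+s_{i_t}\colon t\geq1,\ j\leq i_1<\dots<i_t,\ s_i\in S_i\}.
$$
\end{notation}

We take $R=1+U_1$, where the sets $S_j$ satisfy the following condition:
\begin{equation}
\label{eq:bohr}
\begin{gathered}
\text{for all }\alpha\in\T^j\text{ and all integers }m\text{ with }|m|\leq j,\\
\text{there is }s\in S_j\text{ with }\norm{(s-m)\alpha}<1/j.
\end{gathered}
\end{equation}
What lets us pass from rotations to distal systems is that the sets $U_j$ are closed under addition in an asymptotic sense:
\begin{equation}
\label{eq:ring}
\text{if }s\in U_j,\text{ then }s+U_i\subset U_j\text{ for all sufficiently large }i.
\end{equation}

\subsection{Lifting density through the distal tower}

\begin{proposition}
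\label{prop:lift}
If \eqref{eq:bohr} holds for every $j$, then $R=1+U_1$ satisfies parts \eqref{it:dense} and \eqref{it:mdistal} of Theorem~\ref{th:distal}.
\end{proposition}

\begin{proof}
Let $(X,T)$ be minimal and distal. Its Ellis semigroup $E(X)$ is a compact group in which $p\mapsto pq$ is continuous for each $q$. Define
$$
H(X)=\bigcap_j\overline{\{T^s\colon s\in U_j\}}\subset E(X).
$$
Let $q\in H(X)$. By~\eqref{eq:ring} and the continuity of $T^s$, the element $T^sq$ lies in the closure of $\{T^u\colon u\in U_j\}$ for every $s\in U_j$. Passing to the limit in $s$ shows that $H(X)$ is a closed subsemigroup. For $p\in H(X)$, the closed subsemigroup $H(X)p$ contains an idempotent, which must be the identity. So $H(X)$ is a group. By compactness, a factor map $X\to Y$ sends $H(X)$ onto $H(Y)$.

Say that $X$ is \emph{good} if $H(X)$ acts transitively on $X$. Part \eqref{it:dense} follows once we show that every minimal distal system is good. A minimal rotation is good, because \eqref{eq:bohr} shows that the closed set $H(X)$ contains every $T^m$. Factors of good systems are good. So are inverse limits of good systems, since the orbits of $H(X)$ are closed.

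By Furstenberg's structure theorem~\cite{furstenberg}, every minimal distal system is obtained from the trivial system by isometric extensions and inverse limits. Moreover, an isometric extension of minimal systems is a factor of a minimal group extension of the same base (see~\cite{auslander}). It remains to consider a minimal distal system $X$ and a compact group $K$ acting continuously on $X$ on the right, commuting with $T$, such that $X/K$ is good. We must show that $X$ is good.

Fix $x\in X$ and let $M=H(X)x$. This closed set projects onto $X/K$, and so $X=MK$. Since $K$ commutes with $E(X)$, the orbits of $H(X)$ are exactly the sets $Mk$ for $k\in K$. The group
$$
L=\{k\in K\colon Mk=M\}=\{k\in K\colon xk\in M\}
$$
is closed. The formula $\phi(uk)=Lk$, for $u\in M$ and $k\in K$, defines a map $\phi\colon X\to L\backslash K$ whose fibers are the orbits of $H(X)$. It is continuous, because $M\times K\to X$ is a quotient map.

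As $T$ commutes with $H(X)$, we have $TM=Mk_0$ for some $k_0\in K$. This element normalizes $L$, since $TM$ and $M$ have the same stabilizer in $K$. Thus $\phi$ is a factor map onto the system $Lk\mapsto Lk_0k$. This system is equicontinuous, as it comes from a continuous action of the compact normalizer of $L$. It is therefore a minimal rotation, and so is good. But $H(X)$ acts trivially on it. Hence $L=K$ and $M=X$, proving \eqref{it:dense}.

Now let $(X,\mu,T)$ be as in \eqref{it:mdistal}. The sets $C$ such that
$$
\sup_{s\in U_j}\mu(T^{-s}C\mathbin\triangle C)\to0\quad\text{as }j\to\infty
$$
form an invariant $\sigma$-algebra. If $e(\alpha)$ is an eigenvalue of the corresponding factor, then $\sup_{s\in S_j}\norm{s\alpha}\to0$, and \eqref{eq:bohr} with $m=1$ gives $\alpha=0$. This factor is thus weakly mixing, and so it is trivial.

Let $\mu(A)>0$. The sets $C_j=\bigcup_{s\in U_j}T^{-s}A$ decrease to a set $C$ with $\mu(C)\geq\mu(A)$. By~\eqref{eq:ring}, we have $T^{-s}C\subset C_j$ for $s\in U_j$, and so
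$$
\mu(T^{-s}C\mathbin\triangle C)\leq2\mu(C_j\setminus C)\to0.
$$
Therefore $C$ belongs to the trivial factor and $\mu(C_1)=1$. In particular, $TA$ meets $T^{-s}A$ in positive measure for some $s\in U_1$, which means that $\mu(A\cap T^{-(s+1)}A)>0$.
\end{proof}

\subsection{The construction}

The sets $S_j$ are taken inside Hamming balls, an idea that goes back to Katznelson and K\v r\'\i\v z and is central in~\cite{griesmer}. For a finite set $\CP$ of primes and $k\in\N$, let $S(\CP,k)$ be the set of positive integers divisible by all but at most $k$ of the primes in $\CP$.

\begin{lemma}
\label{lem:hamming}
For every $j$ there is $k$ such that, for every finite set $\CP$ of primes, $S(\CP,k)$ contains a finite set $S_j$ satisfying~\eqref{eq:bohr}.
\end{lemma}

\begin{proof}
Let $\psi$ be the convolution square of the indicator of $\{t\in\T^j\colon\norm t<1/(2j)\}$. Its Fourier coefficients are nonnegative and summable, and its mean $c$ is positive. Subtract $c/2$ from a symmetric partial sum that is uniformly within $c/2$ of $\psi$. We obtain a real trigonometric polynomial $f(t)=\sum_{n\in\Lambda}c_ne(n\cdot t)$ with $c_n\geq0$ and $c_0>0$, such that $f(t)\leq0$ whenever $\norm t\geq1/j$. Let $k=|\Lambda|$.

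Fix $\alpha\in\T^j$ and $m\in\Z$. For each $n\in\Lambda$ such that $n\cdot\alpha$ has finite order divisible by a prime of $\CP$, discard one such prime from $\CP$. Let $Q$ be the product of the remaining primes. Then $Q\N\subset S(\CP,k)$, and for $n\in\Lambda$ the equality $Qn\cdot\alpha=0$ implies $n\cdot\alpha=0$. Therefore
$$
\lim_{N\to\infty}\frac1N\sum_{t=1}^Nf\bigl((Qt-m)\alpha\bigr)=\sum_{n\in\Lambda,\ n\cdot\alpha=0}c_n>0,
$$
and some $s=Qt$ satisfies $\norm{(s-m)\alpha}<1/j$. This condition is open in $\alpha$. By compactness, finitely many $s$ suffice for all $\alpha$ and all $|m|\leq j$.
\end{proof}

Say that $D\subset\Z$ \emph{avoids} $V\subset\N$ if $D\cap(D+v)=\emptyset$ for all $v\in V$.

\begin{lemma}
\label{lem:step}
Let $D\subset\Z$ be a periodic set that avoids a finite set $V\subset\N$, and let $k\in\N$ and $\eta>0$. There are a finite set $\CP$ of primes and a periodic set $D'$, of density at least $d(D)-\eta$, that avoids $V\cup(V+S(\CP,k))$.
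\end{lemma}

\begin{proof}
Let $q\geq2$ be a period of $D$, and let $N$ be large. Choose distinct primes $p_1,\dots,p_N>q$ so large that $2\pi v\sum_i1/p_i\leq1$ for all $v\in V$, and let $\CP$ be the set of these primes. Choose integers $0<a_i<p_i$ with $|a_i/p_i-1/q|\leq1/p_i$, and define
$$
w(x)=\sum_{i=1}^Ne(a_ix/p_i),\qquad x\in\Z.
$$
For $v\in V$ and $s\in S(\CP,k)\cup\{0\}$, all but at most $k$ of the terms are unchanged by adding $s$. Hence
\begin{equation}
\label{eq:rotate}
\bigl|w(x+v+s)-e(v/q)w(x)\bigr|\leq2k+1.
\end{equation}

For $a\in\Z/q\Z$, let $\Sigma_a$ be the open sector $\{\rho e(t)\colon\rho>0,\ a/q<t<(a+1)/q\}$. Let $D'$ be the set of $x$ such that the closed disc of radius $2k+1$ around $w(x)$ is contained in $\Sigma_a$ for some $a\in D$. For such $x$ and $a$, inequality~\eqref{eq:rotate} gives $w(x+v+s)\in\Sigma_{a+v}$. Since $a+v\notin D$, it follows that $x+v+s\notin D'$.

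The set $D'$ has period $p_1\cdots p_N$. When $x$ is uniform modulo this period, the terms of $w(x)$ are independent and bounded, with mean zero and covariance matrix half the identity. By the central limit theorem, $w/\sqrt N$ converges in law to a rotation invariant Gaussian as $N\to\infty$, however the primes are chosen. As $(2k+1)/\sqrt N\to0$, the density of $D'$ tends to $d(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:distal}]
Start with $D_0=2\Z$ and $V_0=\{1\}$. Suppose that $D_{j-1}$ is periodic, has density greater than $\delta$, and avoids the finite set $V_{j-1}$. Let $k$ be associated to $j$ by Lemma~\ref{lem:hamming}. Lemma~\ref{lem:step} gives a set $\CP$ of primes and a periodic set $D_j$, of density greater than $\delta$, that avoids $V_{j-1}\cup(V_{j-1}+S(\CP,k))$. Choose a finite set $S_j\subset S(\CP,k)$ satisfying~\eqref{eq:bohr}, and let $V_j=V_{j-1}\cup(V_{j-1}+S_j)$.

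The set $R=1+U_1$ satisfies \eqref{it:dense} and \eqref{it:mdistal} by Proposition~\ref{prop:lift}, and it is contained in the increasing union of the sets $V_j$. Let $\mu$ be a weak limit point of the invariant measures on the periodic orbits of the points $\one_{D_j}\in\{0,1\}^\Z$, and let $A=\{z\colon z_0=1\}$. Then $\mu(A)\geq\delta$ and $\mu(A\cap T^{-r}A)=0$ for all $r\in R$, which is \eqref{it:nonrec}.
\end{proof}

By Theorem~\ref{th:main}, the failure of recurrence along this set $R$ is witnessed by an ergodic system of zero entropy. By part \eqref{it:mdistal}, every ergodic witness has a nontrivial weakly mixing factor.

\end{document}
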